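\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wh}{\widehat}

\title[Link surgery and the faces of the Thurston norm]{Link surgery in the $3$-sphere and the faces of the Thurston norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a norm-minimizing surface in the exterior of a link $L$, and let $\wh S$ be the closed surface obtained by Dehn filling along $\partial S$ and capping off. Gabai proved that $\wh S$ is norm-minimizing when $L$ is a knot in $S^3$. For $2$-component links with nonzero linking number in a rational homology sphere, Miller proved this for all but finitely many primitive classes, and asked whether more is true in $S^3$. We answer her question for classes in the interior of a face. If $\wh S$ is not minimizing, then some minimizing surface contains a knot which cuts off all of its boundary and has smaller genus than $S$. Conversely, every knot $J$ and every genus $g>g(J)$ occur, for a link on which the surgery is the zero surgery on $J$. In particular, $S^1\times S^2$ arises from classes of arbitrarily large genus in the interior of a face.
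\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{Thurston norm}~\cite{thurston} measures a homology class in a compact $3$-manifold by the simplest embedded surface representing it. This paper concerns the way the norm changes under surgery on a link $L\subset S^3$.

Let $X$ be the exterior of $L$. Let $\alpha\in H_2(X,\partial X;\Z)$ be a primitive class, represented by a properly norm-minimizing surface $S$ which meets every boundary torus. Filling $X$ along $\partial S$ gives a closed manifold $\wh X$, in which $S$ caps off to a closed surface $\wh S$. We always assume that $b_1(\wh X)=1$. This assumption, and the one on $\partial S$, are automatic when $L$ has two components with nonzero linking number. The surface $S$ is then connected, and we write $g(\alpha)$ for its genus. We call $\alpha$ \emph{exceptional} if $[\wh S]$ has a connected representative of smaller genus. We call $\alpha$ a \emph{corner} if it does not lie in the cone on an open top-dimensional face of the unit ball.

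Gabai~\cite{ft3m3} proved that a knot in $S^3$ has no exceptional class, which implies Property~R. Miller~\cite{miller} studied $2$-component links with nonzero linking number and nondegenerate norm in a rational homology sphere. She showed that there are finitely many exceptional classes, and that an exceptional class which is not a corner has genus one or has the least genus in its open cone. She then asked whether the exceptional classes can be restricted further when the ambient manifold is $S^3$~\cite[Question 1.8]{miller}.

There is a natural guess. By a theorem of Gabai and Rasmussen (see~\cite[\S2]{miller}), filling just one of the two boundary tori can destroy minimality only at a corner. One might expect that in $S^3$ the same holds for both tori, or at least that the genus cannot drop by much away from the corners. Our main theorem shows that neither is true.

\begin{theorem}\label{thm:main}
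Let $J\subset S^3$ be any knot and let $g>g(J)$. There is a $2$-component link $L\subset S^3$, with linking number $\pm1$ and nondegenerate Thurston norm, such that the class $\alpha$ of a Seifert surface for $L$ has the following properties.
\begin{enumerate}
\item $\alpha$ is not a corner.
\item $g(\alpha)=g$.
\item $\wh X\cong S^3_0(J)$. In particular $\alpha$ is exceptional, and the genus drops from $g$ to $g(J)$.
\end{enumerate}
Moreover, a minimal genus Seifert surface for $L$ contains a curve of knot type $J$ which cobounds a pair of pants with $L$.
\end{theorem}

Miller's examples in $S^3$ include an exceptional class of genus one whose surgery is $S^1\times S^2$. Taking $J$ to be the unknot, we find such classes in every genus and away from the corners.

\begin{corollary}\label{cor:R}
For every $g\geq1$ there is a $2$-component link in $S^3$ with linking number $\pm1$ and nondegenerate Thurston norm, and a class of genus $g$ in the interior of a face, whose surgery is $S^1\times S^2$.
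\end{corollary}

The $3$-sphere does impose a restriction, for any number of components. It is the inequality $g>g(J)$ in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:restrict}
Let $L\subset S^3$ be a link with at least two components and nondegenerate Thurston norm. Let $\alpha$ be an exceptional class which is not a corner. Then some properly norm-minimizing surface $S$ for $\alpha$ contains a simple closed curve $c$ such that
\begin{enumerate}
\item $c$ cuts off a planar subsurface of $S$ containing all of $\partial S$, and
\item as a knot in $S^3$, $c$ has genus less than $g(\alpha)$.
\end{enumerate}
\end{theorem}

Thus every exceptional class away from the corners gives a pair $(c,g(\alpha))$ with $g(c)<g(\alpha)$, and every such pair occurs. The restriction can be tested in the $4$-ball.

\begin{corollary}\label{cor:slice}
In Theorem~\ref{thm:restrict}, suppose that $\alpha$ is the class of a Seifert surface for $L$. Then $L$ bounds a smooth connected oriented surface in $B^4$ of genus less than $g(\alpha)$. In particular, $L$ is not strongly quasipositive.
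\end{corollary}

Sela~\cite{sela} and Baker--Taylor~\cite{baker} proved finiteness theorems for norm-reducing fillings of a single torus. The observation that a failure away from the corners needs a planar product region is Miller's: it is her Case 3(iii) in~\cite[\S5]{miller}. Agol and Zhang~\cite{agol} studied the product regions associated with a face in general. What we add in Theorem~\ref{thm:restrict} is to apply Gabai's theorem to the boundary of that region.

The proof of Theorem~\ref{thm:main} starts from a familiar source of norm reduction, a minimizing surface whose boundary curves have mixed orientations (compare~\cite{scharlemann,baker}). Such a surface is easy to place in the exterior of $J$, but its complement there is highly compressible. The main step is to trade all but two of the compressing disks for taut layers. The last two can be absorbed by replacing $J$ with a $2$-component link.

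\begin{remark}
These results are limited in three ways. They do not describe the exceptional corners. We do not prove that the links in Theorem~\ref{thm:main} are hyperbolic. Finally, they do not settle the larger problem of extending Gabai's theorem to knots in other manifolds. In particular, we make no progress on the conjecture that it holds for all null-homotopic knots~\cite[Conjecture 1.9]{ni}, for which Ni has proved Property~R~\cite{niR}.
\end{remark}

\begin{question}
Can a $2$-component link in $S^3$ have arbitrarily many exceptional classes which are not corners?
\end{question}

\subsection*{Organization}
\begin{itemize}
\item {\bf Section~\ref{sec:thurston}:} We fix conventions for the Thurston norm of a link exterior.
\item {\bf Section~\ref{sec:sutured}:} We recall sutured manifolds and give two criteria for tautness.
\item {\bf Section~\ref{sec:round}:} We trade compressing disks for taut layers, using round handles.
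\item {\bf Section~\ref{sec:proof}:} We prove Theorem~\ref{thm:main}.
\item {\bf Section~\ref{sec:ncomp}:} We prove Theorem~\ref{thm:restrict} and Corollary~\ref{cor:slice}.
\end{itemize}

\section{The Thurston norm}\label{sec:thurston}

All manifolds are compact and oriented.

\begin{definition}
For a surface $S$, let $\chi_-(S)$ be the sum of $\max\{0,-\chi\}$ over its components. For $\alpha\in H_2(X,\partial X;\Z)$, let $x(\alpha)$ be the least value of $\chi_-$ on a properly embedded surface representing $\alpha$. A surface attaining this value is \emph{norm-minimizing}. It is \emph{properly} norm-minimizing if, in addition, no nonempty union of its components is null-homologous, and its boundary curves on each torus are essential and coherently oriented.
\end{definition}

Thurston~\cite{thurston} showed that $x$ extends to a seminorm on $H_2(X,\partial X;\R)$ whose unit ball is defined by finitely many integral linear inequalities. We call $x$ \emph{nondegenerate} if it is a norm.

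Let $X$ be the exterior of an $n$-component link in $S^3$, with boundary tori $T_1,\dots,T_n$. The group $H_1(X;\Z)$ is freely generated by the meridians $\mu_i$. The boundary map takes $H_2(X,\partial X;\Z)$ isomorphically onto the kernel of $H_1(\partial X;\Z)\to H_1(X;\Z)$.

For $\alpha$ and $S$ as in the introduction, write $\partial S=\sum w_i\sigma_i$, where $\sigma_i$ is an oriented simple closed curve on $T_i$ and $w_i>0$.

\begin{lemma}\label{lem:indec}
If an integral combination of the $\sigma_i$ is null-homologous in $X$, then it is $k\,\partial S$ for an integer $k$, and the class it bounds is $k\alpha$. Consequently no proper nonempty union of components of $\partial S$ is null-homologous, $S$ is connected, and $X$ is irreducible.
\end{lemma}

\begin{proof}
The space $H_1(\wh X;\Q)$ is the quotient of $H_1(X;\Q)=\Q^n$ by the $\sigma_i$, and it has dimension one. So $\sum w_i\sigma_i=0$ is the only linear relation among the $\sigma_i$, up to scale. A null-homologous combination is therefore $k\,\partial S$ with $k\in\Q$. It bounds an integral class, which must be $k\alpha$. Since $\alpha$ is primitive, $k\in\Z$.

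Closed surfaces are trivial in $H_2(X,\partial X)$, so $S$ has no closed component, and hence is connected. If the link were split, the part of $\partial S$ on one side of a splitting sphere would be null-homologous.
\end{proof}

Suppose that $n=2$ and the linking number $\ell$ is nonzero. The class with coordinates $(u,v)$ meets $T_1$ in $u\lambda_1-v\ell\mu_1$, where $\lambda_1$ is the Seifert longitude. In $H_1(X)$ this equals $\ell(u\mu_2-v\mu_1)$, and the situation on $T_2$ is symmetric. So every primitive class meets both tori and has $b_1(\wh X)=1$.

We use Gabai's theorem in the following form.

\begin{theorem}[{\cite[Corollary 8.3]{ft3m3}}]\label{thm:gabai}
Let $\Sigma$ be a minimal genus Seifert surface for a nontrivial knot $K\subset S^3$. Then $S^3_0(K)$ is irreducible, and the capped surface $\wh\Sigma$ has minimal genus in its homology class.
\end{theorem}

\section{Sutured manifolds}\label{sec:sutured}

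\subsection{Definitions and important theorems}

We follow~\cite{ft3m1}. All of our sutures are annuli. So a sutured manifold $M$ has $\partial M=R_+\cup\gamma\cup R_-$, where each annulus of $\gamma$ separates $R_+$ from $R_-$. It is \emph{taut} if $M$ is irreducible and $R_\pm$ are incompressible and norm-minimizing in $H_2(M,\gamma)$.

A \emph{product disk} is a properly embedded disk which crosses $\gamma$ in two spanning arcs. A \emph{product annulus} is a properly embedded annulus with one boundary curve in each of $R_+$ and $R_-$. We write $\wh M$ for the result of attaching a $2$-handle along every suture. This caps off $R_+$ and $R_-$.

The following facts are standard. See~\cite[\S\S3--5]{ft3m1} and~\cite[\S\S3--4]{scharlemann}.

\begin{theorem}\label{thm:taut}\leavevmode
\begin{enumerate}
\item[(a)] Let $\partial X$ be empty or a union of tori. Let $S\subset X$ be a surface without sphere or disk components which meets each boundary torus in coherently oriented essential curves. Then the sutured manifold obtained by cutting $X$ along $S$ is taut if and only if $X$ is irreducible and $S$ is incompressible and norm-minimizing.
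\item[(b)] Decomposing along product disks preserves tautness in both directions.
\item[(c)] Suppose that $M$ is decomposed along product annuli, none of whose boundary curves bounds a disk in $R_\pm$. If the result is taut, so is $M$.
\item[(d)] If $M_1$ and $M_2$ are taut, then so is the result of gluing $R_+(M_1)$ to $R_-(M_2)$.
\end{enumerate}
\end{theorem}

The hypothesis on boundary curves in (c) holds whenever no component of $R_\pm$ in the decomposed manifold is a disk. Indeed, an innermost disk bounded by one of the curves would be such a component.

\subsection{Two criteria for tautness}

\begin{lemma}\label{lem:torus}
Suppose that product annuli cut $M$ into a product $F\times I$ and a solid torus with at least two longitudinal sutures. If no component of $F$ is a disk or a sphere, then $M$ is taut.
\end{lemma}

\begin{proof}
Both pieces are taut and neither has a disk in $R_\pm$. Apply Theorem~\ref{thm:taut}(c).
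\end{proof}

\begin{definition}
Let $M$ be taut and let $\mathcal D$ be a union of disjoint product disks. Take a regular neighborhood of $\gamma\cup\mathcal D$, and add every complementary component which is a ball with one suture. The result is a product $W\times I$, the \emph{window} of $\mathcal D$. Let $\wh W$ be the result of capping off those boundary curves of $W$ which correspond to $\gamma$.
\end{definition}

The next lemma restates the mechanism of~\cite[\S5]{miller}.

\begin{lemma}\label{lem:window}
Let $N$ be the closure of the complement of the window. Then $N$ is taut and has no disk in $R_\pm$. If no component of $\wh W$ is a disk or a sphere, then $\wh M$ is taut.
\end{lemma}

\begin{proof}
The manifold $N$ is obtained by decomposing along $\mathcal D$ and discarding balls, so it is taut. Suppose that a component of $R_+(N)$ is a disk. By incompressibility the adjacent component of $R_-(N)$ is a disk as well. By irreducibility they lie on a ball with one suture, and such balls were added to the window. The same applies to $R_-(N)$. Finally, product annuli cut $\wh M$ into $N$ and $\wh W\times I$, so Theorem~\ref{thm:taut}(c) applies.
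\end{proof}

\section{Round handles}\label{sec:round}

\begin{definition}
Let $V$ be a sutured manifold with one suture and with $R_\pm$ connected. Let $V(i,j)$ be its boundary connected sum with $i$ solid tori along disks in $R_+$ and $j$ solid tori along disks in $R_-$. A \emph{longitude} is an oriented simple closed curve on the boundary of one of these solid tori, which misses the summing disk and meets a meridian once.
\end{definition}

Two longitudes on the same solid torus differ by meridional twists and possibly a half-turn which reverses the core. These extend to homeomorphisms of $V(i,j)$. So for $i,j\geq1$, the manifold $V(i,j)$ together with longitudes $m_\pm\subset R_\pm$ is unique up to homeomorphism.

If $i,j\geq1$, then $V(i,j)$ is not taut. The next lemma pushes all but one pair of its compressing disks into a taut piece. It uses round handles in the sense of Asimov~\cite{asimov}.

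\begin{lemma}\label{lem:round}
Let $V$ be the sutured manifold complementary to a minimal genus Seifert surface $\Sigma_0$ of genus $h$ for a knot in $S^3$. Let $p\geq1$, and let $m_\pm$ be longitudes of $V(p,p)$. Then $V(p,p)=U\cup C$, glued along $R_+(U)=R_-(C)$, where:
\begin{enumerate}
\item $U\cong(\Sigma\times I)(1,1)$, and $\Sigma$ has genus $h+p-1$ and connected boundary;
\item $C$ is taut;
\item $m_-$ is a longitude of $U$, and a product annulus in $C$ joins $m_+$ to a longitude of $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start from $U$, with a chosen longitude on each side, and attach taut layers to $R_+$ until we reach $V(p,p)$. The lower longitude will remain a longitude, and each layer will contain a product annulus from the upper longitude to a longitude of the new manifold. The layers together form $C$, which is taut by Theorem~\ref{thm:taut}(d). The uniqueness noted above then gives the lemma.

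\medskip\noindent{\bf Step 1: lowering the genus.} Suppose that we have reached $U'=(\Sigma'\times I)(i,i)$, where $\Sigma'$ has positive genus. Put $R=R_+(U')$. Let $H$ be the solid torus carrying the upper longitude, and regard it as joined to the remainder $U''=(\Sigma'\times I)(i-1,i)$ by a $1$-handle $D^2\times[-2,2]$. Choose two curves in $R$:
\begin{itemize}
\item $\delta_1$ is a nonseparating curve in $\Sigma'\times\{1\}$ which misses the summing disks;
\item $\delta_2=\partial D^2\times\{0\}$ is the belt circle of the $1$-handle.
\end{itemize}
The new layer is $R\times I$ together with a round handle $S^1\times[-1,1]\times[-1,1]$. The annuli $S^1\times\{\pm1\}\times[-1,1]$ are attached to neighborhoods of $\delta_1$ and $\delta_2$ in $R\times\{1\}$, so that the result is oriented.

The four product annuli over the boundaries of these neighborhoods cut the layer into $(R\setminus\nu(\delta_1\cup\delta_2))\times I$ and a solid torus with four longitudinal sutures. The surface $R\setminus\nu(\delta_1\cup\delta_2)$ has no disk component, so the layer is taut by Lemma~\ref{lem:torus}. The upper longitude misses $\delta_1\cup\delta_2$, so it sweeps out a product annulus.

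We now identify the union of $U'$ and the layer. Absorb the collar $R\times I$ into $U'$. The round handle together with $D^2\times[-1,1]$ is a $2$-handle attached to $U''$ along $\delta_1$. Attaching this $2$-handle to $\Sigma'\times I$ gives $(\Sigma''\times I)(0,1)$, where $g(\Sigma'')=g(\Sigma')-1$. So it turns $U''$ into $(\Sigma''\times I)(i-1,i+1)$. Two pieces of the $1$-handle remain, one on each face of the $2$-handle. One of them joins $H$ to the upper boundary. The other has both ends on the upper boundary, which is connected, so it contributes one more solid torus summand. The union is therefore $(\Sigma''\times I)(i+1,i+1)$, and the two chosen curves are still longitudes.

After $p-1$ such layers we reach $(\Sigma_0\times I)(p,p)$.

\medskip\noindent{\bf Step 2: inserting $V$.} If $h=0$ then $V=\Sigma_0\times I$. We are then done, after adding a product layer if $p=1$.

Suppose that $h>0$, and put all the summing disks over a collar of $\partial\Sigma_0$. The upper boundary is the union of a smaller copy of $\Sigma_0$ and a surface $F$ containing the upper longitude. The last layer consists of $V$ over the copy of $\Sigma_0$ and $F\times I$ over $F$, glued along a product annulus. It is taut by Theorem~\ref{thm:taut}(c), and the longitude sweeps out a product annulus in $F\times I$. Attaching this layer gives $V(p,p)$.
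\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix $J$ and $g$. Let $\Sigma_0$ be a minimal genus Seifert surface for $J$, of genus $h$, and put $p=g-h\geq1$. Let $V$ be the sutured manifold complementary to $\Sigma_0$.

\subsection{A taut piece of the knot exterior}\label{sec:piece}

Let $Z=S^3_0(J)$, and let $J^*\subset Z$ be the core of the surgery solid torus. Choose a neighborhood $\wh\Sigma_0\times[-1,1]$ in which $J^*$ is vertical, and put $F=\wh\Sigma_0\times\{0\}$.

Isotope $J^*$ within a vertical strip to a zigzag which crosses $F$ at $2p+1$ points $z_0,\dots,z_{2p}$, in this order. The arcs between consecutive points lie alternately above and below $F$. Each of them cobounds a half-disk with $F$ in the strip.

Let $\wh N_0$ be a regular neighborhood of the union of $F$ and these $2p$ arcs, and let $N_0=\wh N_0\setminus\nu(J^*)$. Since $J^*$ meets $\wh N_0$ in a single arc, $N_0$ is a sutured manifold in the exterior of $J$ with one suture, parallel to $J$. The surfaces $R_\pm(N_0)$ are Seifert surfaces of genus $g$.

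A collar of the suture extends, along the whole zigzag, to a solid torus in $N_0$. This solid torus meets $(F\setminus\nu(J^*))\times I$ in $2p+1$ product annuli, one at each $z_i$, and it has $2p+2$ longitudinal sutures. By Lemma~\ref{lem:torus}, $N_0$ is taut.

Consider the two arcs of the zigzag which end at $z_1$. Their meridians are curves in $R_+(N_0)$ and $R_-(N_0)$. They cobound a product annulus in the solid torus just described, and they bound disjoint disks in $\wh N_0$.

Cutting the complement of $N_0$ in the exterior of $J$ along the $2p$ half-disks gives $V$. So this complement is $V(p,p)$. Each of the two meridians meets one half-disk once and misses the others, so we may take them to be longitudes of $V(p,p)$.

Now write $V(p,p)=U\cup C$ as in Lemma~\ref{lem:round}, and put $N=N_0\cup C$. Absorb $\nu(J)$ into $U$ as a collar of its suture. We have proved the following.

\begin{lemma}\label{lem:N}
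There is a decomposition $S^3=N\cup U$ into sutured manifolds with one common suture, of knot type $J$, such that:
\begin{enumerate}
\item $N$ is taut;
\item $U\cong(\Sigma\times I)(1,1)$, where $\Sigma$ has genus $g-1$;
\item $N$ contains a product annulus $A$ whose boundary curves are longitudes of $U$;
\item these two curves bound disjoint disks $E_\pm$ in $\wh N$;
\item $S^3_0(J)=\wh N\cup\wh U$.
\end{enumerate}
\end{lemma}

\subsection{The link}

We first build a surface in a model of $U$. View a collar of $\partial\Sigma$ as horizontal, with its positive side facing up. Choose a disk $D$ in the interior of this collar. To $\Sigma\setminus\operatorname{int}D$ attach two untwisted bands, each running from $\partial D$ to $\partial\Sigma$. The band $b_1$ is an arch above the collar, and the band $b_2$ is an arch below it.

The result is an oriented surface $S$ of genus $g$ with two boundary components. Each component contains one edge of each band. We name some curves in $S$:
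\begin{itemize}
\item $a_i=b_i\cap\partial D$ is an arc joining the two components of $\partial S$;
\item $\delta$ is a circle in the collar parallel to $\partial D$;
\item $l_i$ is the core of $b_i$, directed from $\partial D$ to $\partial\Sigma$, and closed up by an arc in the collar beneath or above the arch.
\end{itemize}
Thus $l_i$ meets each of $a_i$ and $\delta$ once, and misses the other arc $a_j$.

The band $b_1$ turns upward at $a_1$ and the band $b_2$ turns downward at $a_2$. So $D$ meets the negative side of $S$ along $a_1$ and the positive side along $a_2$. In other words, $D$ is a product disk in the complement of $S$. Decomposing along it gives the complement of a regular neighborhood $U'$ of $S\cup D$.

The set $S\cup D$ is $\Sigma$ with one band above it and one below. The new suture is $\partial\Sigma$ with a finger pushed along each band, so it is isotopic to $\partial\Sigma$. Hence $U'\cong(\Sigma\times I)(1,1)$. The two push-offs of $\delta$ are meridians of the two solid tori. The positive push-off of $l_1$ and the negative push-off of $l_2$ are longitudes.

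Orient $a_1$ and $a_2$ in parallel across $D$. In $H_1(S,\partial S)$ we have
\[
[a_2]-[a_1]=\pm[\delta],\qquad [l_1]-[l_2]\in\Z[\delta].
\]
The first relation holds because $\partial D$ is parallel to $\delta$. The second holds because a component of $\partial S$ runs outward along one band and inward along the other. So if $m_-=l_2$, and $m_+$ is the image of $l_1$ under a suitable power of the Dehn twist about $\delta$, then
\begin{equation}\label{eq:match}
[a_2]+[m_+]=[a_1]+[m_-]\quad\text{in }H_1(S,\partial S).
\end{equation}

Push $m_+$ to the positive side of $S$ and $m_-$ to the negative side. They are longitudes of $U'$. Hence there is a homeomorphism of sutured manifolds $U'\to U$ which takes them to the two curves of $\partial A$, oriented in parallel. Use it to place $S$ and $D$ in $S^3$, and define
\[
L=\partial S,\qquad \alpha=[S].
\]

Let $M$ be the sutured manifold complementary to $S$ in the exterior $X$ of $L$. Decomposing $M$ along $D$ gives $N$. By Theorem~\ref{thm:taut}, $M$ is taut and $S$ is norm-minimizing. This proves (2).

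The frontier in $S$ of a neighborhood of $\partial S\cup a_1$ cobounds a pair of pants with $L$. It is parallel to the suture of $N$, so it has knot type $J$. This proves the last sentence of the theorem.

\subsection{The norm is linear near $\alpha$}\label{sec:linear}

The surfaces $D$ and $A$ are disjoint. They meet the positive side of $S$ in $\Gamma_+=a_2\cup m_+$ and the negative side in $\Gamma_-=a_1\cup m_-$. Give $S$ a hyperbolic metric with geodesic boundary. Isotope $D\cup A$ so that $\Gamma_\pm$ are geodesic and orthogonal to $\partial S$.

By~\eqref{eq:match}, there is a locally constant function $f\colon S\setminus(\Gamma_+\cup\Gamma_-)\to\Z$ such that $fS+D+A$ is a relative cycle. Fix an integer $k>\max|f|$, and consider the two cycles
\[
(k+f)S+(D+A),\qquad (k-f)S-(D+A).
\]
In each case we may smooth $S\cup D\cup A$ to an oriented branched surface on which the cycle is a positive system of weights. So the two cycles are represented by embedded surfaces $B_+$ and $B_-$. Each is made of pieces of $S$, one copy of $D$ and one copy of $A$. Clearly $[B_+]+[B_-]=2k\alpha$.

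Extend the metric over $D$ and $A$ so that their boundaries are geodesic and $D$ has four right angles. By the Gauss--Bonnet theorem, each of $D$ and $A$ has total curvature zero. Applying the same theorem to $B_\pm$, we see that every component has negative Euler characteristic and that
\[
\chi(B_\pm)=-\frac1{2\pi}\int_S(k\pm f)\,d\mathrm{Area}.
\]
It follows that
\[
x([B_+])+x([B_-])\leq-2k\chi(S)=x([B_+]+[B_-]).
\]
By convexity, $x$ is linear on the cone spanned by $[B_+]$ and $[B_-]$.

Let $\sigma\subset T_1$ be a curve parallel to $\partial S$ and disjoint from it. It crosses $D$ once and misses $S$ and $A$. So $[B_\pm]\cdot\sigma=\pm1$ for a suitable orientation of $\sigma$, while $\alpha\cdot\sigma=0$. This has two consequences. First, $[B_+]$ and $[B_-]$ are linearly independent, so $x$ is linear on a neighborhood of $\alpha$. Second, $[\sigma]=\pm\ell(\mu_2-\mu_1)$ in $H_1(X)$, so the linking number $\ell$ is $\pm1$.

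This proves (1), once we know that $x$ is nondegenerate.

\subsection{The surgered manifold}

The manifold $M$ is the union of $N$ and the product of a pair of pants with $I$. Hence $\wh M=\wh N$, and
\[
\wh X=\wh N\cup(\wh S\times I),\qquad S^3_0(J)=\wh N\cup\wh U.
\]

Let $\Sigma^c$ be the complement in $\Sigma$ of the collar containing $D$ and the feet of the bands. Both $\wh S\times I$ and $\wh U$ contain $\Sigma^c\times I$, attached to $\wh N$ in the same way. So both closed manifolds contain
\[
X^*=\bigl(\wh N\setminus\nu(E_+\cup E_-)\bigr)\cup(\Sigma^c\times I).
\]
We show that in each case the complement of $X^*$ is a ball.

In $S^3_0(J)$, the complement is a ball with two $1$-handles, together with two $2$-handles attached along their longitudes. This is a ball.

In $\wh X$, the complement is $T^\circ\times I$ together with $2$-handles along $m_+\times\{1\}$ and $m_-\times\{0\}$. Here $T^\circ=\wh S\setminus\operatorname{int}\Sigma^c$ is a once-punctured torus. By~\eqref{eq:match}, we have $[m_+]-[m_-]=\pm[\delta]$ in $H_1(\wh S)$, so $m_+\cdot m_-=\pm1$. Two such simple closed curves in $T^\circ$ can be isotoped to meet once. So this complement is also a ball.

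Thus $\wh X\cong S^3_0(J)$. By Theorem~\ref{thm:gabai}, or directly if $J$ is trivial, the generator $[\wh S]$ of $H_2(\wh X)$ has minimal genus $h<g$. This proves (3).

\subsection{The norm is nondegenerate}

Suppose that $x(\beta)=0$ for a primitive integral class $\beta$. Since $x(\alpha)=2g>0$, the classes $\alpha$ and $\beta$ are independent. Since $\ell=\pm1$, a properly norm-minimizing surface for $\beta$ has one boundary curve on each torus. It is connected by Lemma~\ref{lem:indec}, so it is an annulus $A'$. It is incompressible, because its boundary curves are nontrivial in $H_1(X)$.

Isotope $A'$ to meet $S$ minimally. On each torus the boundary curves intersect, and all the intersection points have the same sign. So every arc of $A'\cap S$ joins $T_1$ to $T_2$. There are no circles of intersection, since a circle disjoint from these arcs bounds a disk in $A'$ and could be removed.

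The arcs cut $A'$ into product disks in $M$. Let $W\times I$ be their window. The surface $W$ is connected, and $\wh W$ is not a sphere because $g>0$. By (3) and Theorem~\ref{thm:taut}(a), $\wh M$ is not taut. So Lemma~\ref{lem:window} shows that $\wh W$ is a disk.

Both ends of the window are the same subsurface $P\subset S$, namely a neighborhood of $\partial S\cup(A'\cap S)$ together with its complementary disks. So the window closes up to a $P$-bundle over the circle, whose frontier in $X$ is a torus.

Let $X'$ be the rest of $X$. It is a submanifold of $S^3$ bounded by a torus, so it is homeomorphic to a knot exterior. The surface $S\cap X'$ has genus $g$ and connected boundary, and its complement in $X'$ is taut by Lemma~\ref{lem:window}. Hence it is a minimal genus Seifert surface. Since $\wh W$ is a disk, $\wh X$ is the zero surgery on this knot. Theorem~\ref{thm:gabai} now says that $\wh S$ has minimal genus, contrary to (3).

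So $x$ is nondegenerate. This completes the proof of Theorem~\ref{thm:main}. Corollary~\ref{cor:R} is the case in which $J$ is the unknot. \qed

\section{Links with many components}\label{sec:ncomp}

We now turn to the restriction, which holds for any number $n\geq2$ of components.

\begin{proof}[Proof of Theorem~\ref{thm:restrict}]
Put $g=g(\alpha)$. Since $\alpha$ is exceptional, $g\geq1$. Write $\partial\alpha=\sum w_i\sigma_i$ as in Section~\ref{sec:thurston}.

\medskip\noindent{\bf Step 1: surfaces with many product disks.} By Lemma~\ref{lem:indec}, the finitely many classes
\[
\textstyle\sum w_i'\sigma_i,\qquad 0\leq w_i'\leq w_i,\quad w'\neq0,\quad w'\neq w,
\]
are nonzero in $H_1(X)$. In the open cone containing $\alpha$, choose an integral class $\rho$ which has nonzero intersection with each of them. Choose $m$ so large that $\tau=m\alpha-\rho$ lies in the same cone. Then $x(\rho)+x(\tau)=mx(\alpha)$.

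Represent $\rho$ and $\tau$ by incompressible properly norm-minimizing surfaces $R$ and $T$. They have no disk components, because $x$ is nondegenerate. Since $X$ is irreducible, we may arrange that their boundaries meet minimally and that no circle of $R\cap T$ bounds a disk in $R$ or $T$. Let $R+T$ be their oriented cut-and-paste sum, as in~\cite[\S2]{miller}. Its boundary consists of $mw_i$ copies of $\sigma_i$ on each $T_i$.

The sum has no disk component, since no $\sigma_i$ is null-homologous. It has no sphere component, since such a sphere would contain a disk of $R$ or $T$ bounded by a circle of $R\cap T$. Hence $\chi_-(R+T)=mx(\alpha)$.

By Lemma~\ref{lem:indec}, each component with boundary represents a positive multiple of $\alpha$. A nonzero class represented by a connected surface is primitive, so this multiple is $\alpha$ itself. There are therefore $m$ such components $S_1,\dots,S_m$, each properly norm-minimizing and of genus $g$. Discard the closed components.

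The $S_j$ are disjoint, connected and homologous. After renumbering, they cut $X$ into taut sutured manifolds $M_1,\dots,M_m$, with $M_j$ lying between $S_j$ and $S_{j+1}$ and indices taken mod $m$. Each arc of $R\cap T$ gives a product disk in one of the $M_j$. Form the windows of these disks.

\medskip\noindent{\bf Step 2: a planar window.} Since $\alpha$ is exceptional, Theorem~\ref{thm:taut}(a) shows that some $\wh M_j$ is not taut. Let $W\times I$ be the window in $M_j$. No component of $\wh W$ is a sphere, because $g\geq1$. By Lemma~\ref{lem:window}, $W$ has a planar component $P$ whose frontier is a single curve $c$. We regard $P$ as a subsurface of $S_j$.

The core of the annulus $c\times I$ runs alongside $\partial X$ and the arcs of $R\cap T$, within one component of $X\setminus(R\cup T)$. So $\rho\cdot c=0$. On the other hand, $c$ is homologous through $P$ to a nonempty union of components of $\partial S_j$. By the choice of $\rho$, this union is all of $\partial S_j$. This proves (1), with $S=S_j$.

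\medskip\noindent{\bf Step 3: the knot $c$.} We now have $M_j=N\cup(P\times I)$, where $N$ has the single suture $c\times I$ and $\wh N=\wh M_j$. The surfaces $R_\pm(N)$ are disjoint Seifert surfaces of genus $g$ for the knot $c\subset S^3$. So $\wh N$ is one of the two regions into which their capped surfaces cut $S^3_0(c)$.

Suppose that $g(c)=g$. By Theorem~\ref{thm:gabai}, $S^3_0(c)$ is irreducible and both capped surfaces have minimal genus. They are homologous, so their union is incompressible and norm-minimizing. By Theorem~\ref{thm:taut}(a), $\wh N$ is taut. This contradicts the choice of $j$, so $g(c)<g$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:slice}]
Here $S$ is a Seifert surface for $L$ of maximal Euler characteristic. Push the planar piece between $L$ and $c$ into a collar of $\partial B^4$, so that $c$ lies on an inner sphere. Cap off $c$ in that sphere with a minimal genus Seifert surface. This gives a connected surface of genus $g(c)<g(\alpha)$ with boundary $L$. By Rudolph~\cite{rudolph}, a strongly quasipositive link bounds no surface in $B^4$ without closed components whose Euler characteristic exceeds that of all its Seifert surfaces.
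\end{proof}

\end{document}
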